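\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}\def\bF{\mathbb{F}}\def\bM{\mathbb{M}}
\def\bP{\mathbb{P}}\def\bQ{\mathbb{Q}}\def\bZ{\mathbb{Z}}
\def\cI{\mathcal{I}}\def\cJ{\mathcal{J}}\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}\def\cO{\mathcal{O}}\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}\def\cT{\mathcal{T}}
\def\ocM{\overline{\mathcal{M}}}\def\ocR{\overline{\mathcal{R}}}
\def\ocS{\overline{\mathcal{S}}}
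\def\tC{{\widetilde C}}\def\car{\mathsf{c}}\def\fo{\mathfrak{o}}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}

\title[Prym semicanonical pencils in every characteristic]{Prym semicanonical pencils in every characteristic, and \'etale covers of the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over the complex numbers, Maestro P\'erez and Rojas computed the classes of the divisors $\cT^e_g,\cT^o_g\subset\ocR_g$ of Prym semicanonical pencils and proved them irreducible for $g\neq4$. We determine the classes and prove irreducibility over every algebraically closed field, for all $g\geq3$. In characteristic $2$ the classes change, and a new divisor enters the formulas. For $g\geq4$ we also find the irreducible components of the locus of semicanonical pencils, and their classes, on every finite \'etale cover of $\cM_g$.
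\end{abstract}

\maketitle

\section{Introduction}

An \'etale double cover $f:\tC\to C$ of a smooth curve of genus $g\geq3$ sorts the theta-characteristics $L$ of $C$ by the parity of $h^0(\tC,f^*L)$. Suppose that $L$ is a \emph{semicanonical pencil}, by which we mean that $h^0(C,L)=2$. In Mumford's description of the Prym variety \cite{mu}, the bundle $f^*L$ is then a singular point of the theta divisor if the parity is even, and it lies on the other component of $\Nm_f^{-1}(K_C)$ if the parity is odd. The even case in genus $5$ is one of the ingredients of Beauville's work on the Schottky problem \cite{be}.

Curves with a semicanonical pencil fill a divisor $\cT_g\subset\cM_g$, and the parity splits its preimage in the space $\cR_g$ of double covers into two divisors $\cT^e_g$ and $\cT^o_g$. Over $\bC$ these are well understood. Teixidor \cite{te2,te} showed that $\cT_g$ is irreducible and found its class, and Farkas \cite{fa} found the class of the corresponding divisor $\Theta$ on the space $\cS_g^+$ of even spin curves. Maestro P\'erez and Rojas \cite{mr} computed the classes of $\cT^e_g$ and $\cT^o_g$ and proved their irreducibility for $g\neq4$. Lahoz, Naranjo and Rojas \cite{lnr} settled genus $4$.

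Here we remove two restrictions from the theorems of \cite{mr}. The ground field is any algebraically closed field $k$, of characteristic $p\geq0$, and $\cR_g$ may be replaced by any connected finite \'etale cover $X\to\cM_g$. The cover need not come from a level structure, and it need not be tame along the boundary.

To state the results, suppose first that $p\neq2$. The group $\pi_1(X)$ permutes the even theta-characteristics. For an orbit $O$, let $\cT_O\subset X$ be the reduced divisor along which some member of $O$ is effective. Let $\overline X$ be the normalization of $\ocM_g$ in $X$. If $\Delta\subset\overline X$ is a prime divisor over $\Delta_i\subset\ocM_g$, let $e_\Delta$ be its multiplicity in the pullback of $\Delta_i$. Let $n_\Delta$ count the members of $O$ whose limit along $\Delta$ is a line bundle on the stable curve (if $i=0$), or is odd on both components (if $i\geq1$).

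If $p=2$, then $\pi:\cR_g\to\cM_g$ is \'etale of generic degree $2^g-1$, and is not finite. Let $H\subset\cM_g$ be the divisor of the Hasse invariant. On the normalization $\ocR_g$ of $\ocM_g$ in $\cR_g$, we write $\delta^{ins}$ for the class of the part of $\pi^*H$ that lies outside $\cR_g$. The remaining boundary classes are recalled in Section~\ref{moduli}. All classes below are those of closures of reduced divisors.

\begin{thmIntr}\label{thmA}
Let $g\geq3$.
\begin{enumerate}[\rm(1)]
\item If $p\neq2$, then for every $X$ and every orbit $O$ we have, on $\overline X$,
\[
[\cT_O]=\frac{|O|}{4}\lambda-\frac1{16}\sum_{\Delta\to\Delta_0}e_\Delta n_\Delta[\Delta]-\frac12\sum_{i=1}^{\lfloor g/2\rfloor}\sum_{\Delta\to\Delta_i}e_\Delta n_\Delta[\Delta].
\]
In particular, the formulas of \cite[Theorem~A]{mr} hold over $k$.
\item If $p=2$, then on $\ocM_g$ and on $\ocR_g$ we have
\begin{align*}
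[\cT_g]={}&(2^g+1)\lambda-2^{g-3}\delta_0-\sum_{i=1}^{\lfloor g/2\rfloor}(2^i-1)(2^{g-i}-1)\delta_i,\\
[\cT^e_g]={}&(2^{g-1}+1)\lambda-2\delta^{ins}-2^{g-4}\delta_0'-\sum_{i=1}^{g-1}b_i\delta_i-\sum_{i=1}^{\lfloor g/2\rfloor}b_{i:g-i}\delta_{i:g-i},\\
[\cT^o_g]={}&2^{g-1}\lambda+2\delta^{ins}-2^{g-4}\delta_0'-2^{g-3}\delta_0''-\sum_{i=1}^{g-1}d_i\delta_i-\sum_{i=1}^{\lfloor g/2\rfloor}d_{i:g-i}\delta_{i:g-i},
\end{align*}
where
\begin{align*}
b_i&=(2^{i-1}-1)(2^{g-i}-1),& d_i&=2^{i-1}(2^{g-i}-1),\\
b_{i:g-i}&=2^{g-1}-2^{i-1}-2^{g-i-1}+1,& d_{i:g-i}&=2^{g-1}-2^{i-1}-2^{g-i-1}.
\end{align*}
The reduction modulo $2$ of the divisor $\cT_g$ of characteristic zero is $2^{g-3}\cT_g$.
\end{enumerate}
\end{thmIntr}

\begin{thmIntr}\label{thmB}
\begin{enumerate}[\rm(1)]
\item In every characteristic and for every $g\geq3$, the divisors $\cT_g$, $\cT^e_g$ and $\cT^o_g$ are irreducible.
\item Let $g\geq4$ and let $X\to\cM_g$ be a connected finite \'etale cover. If $p\neq2$, the irreducible components of the preimage of $\cT_g$ in $X$ are the divisors $\cT_O$, one for each orbit $O$. If $p=2$, the preimage of $\cT_g$ in $X$ is irreducible, and so are the preimages of $\cT^e_g$ and of $\cT^o_g$ in $X\times_{\cM_g}\cR_g$.
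\end{enumerate}
\end{thmIntr}

For $p\neq2$, part (2) says that the \'etale fundamental group of the smooth locus of $\Theta$ surjects onto that of $\cS_g^+$. For instance, on the space of \'etale cyclic covers of degree $\ell$ prime to $p$ there is one component if $\ell$ is odd, and there are two if $\ell$ is even. The bound $g\geq4$ cannot be lowered (Remark~\ref{sharp}). Apart from double covers, we do not treat moduli of covers of curves whose Galois group has order divisible by $p$; these are in general not finite over $\cM_g$.

Over $\bC$, Theorem~\ref{thmA}(1) is Farkas' formula summed over an orbit, so its new content lies in positive characteristic. As for Theorem~\ref{thmB}, the symplectic monodromy of an arbitrary divisor of $\cM_g$ is open by Hain \cite{hain} over $\bC$, and Zariski dense by Luo and Watanabe \cite{lw} in characteristic $p$. Those results do not determine numbers of components. Grushevsky, Holmes and M\"oller \cite{ghm} count the components of strata of differentials in large characteristic.

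Section~\ref{prelim} describes the local structure of our divisors. In Section~\ref{proofA} we prove Theorem~\ref{thmA} by specializing the formulas of \cite{te,fa,mr}, after computing multiplicities and the coefficient of $\delta^{ins}$ directly. Theorem~\ref{thmB} is proved in Section~\ref{proofB}. It rests on a connectedness theorem for divisors on arbitrary finite covers of $\cM_g$ (Proposition~\ref{conn}) and, for $p=2$, on a transversality statement along $H$ (Proposition~\ref{normal}). As in \cite{hain} and \cite[Section~4]{mnp}, the decisive boundary stratum is that of elliptic tails.

\section{Preliminaries}\label{prelim}

Moduli spaces are stacks, finite covers are representable, and $n=3g-3$. Divisor classes are classes of Weil divisors with rational coefficients. Pullback of classes along a finite surjection of normal stacks is injective.

\subsection{The moduli space \texorpdfstring{$\ocR_g$}{Rg}}\label{moduli}

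Let $\cR_g^{et}$ be the stack of pairs $(C,\eta)$, where $C$ is a stable curve of genus $g$ and $0\neq\eta\in H^1_{\text{\'et}}(C,\bZ/2)$. It is \'etale and separated over $\ocM_g$, already over $\bZ$, and $\cR_g$ is the part where $C$ is smooth. Over $k$ it is irreducible, by \cite{dm} if $p\neq2$ and by \cite{ek,ap} if $p=2$. It is an open substack of the normalization $\pi:\ocR_g\to\ocM_g$.

We name the boundary divisors as in \cite{fl}. Over an irreducible one-nodal curve, $(C,\eta)$ lies in $\Delta_0''$ if $\eta$ is trivial on the normalization, and in $\Delta_0'$ otherwise. Over a union of curves of genera $i$ and $g-i$, it lies in $\Delta_i$ if $\eta$ is nontrivial only on a component of genus $i$, and in $\Delta_{i:g-i}$ if $\eta$ is nontrivial on both components. For $p\neq2$ the only divisor outside $\cR^{et}_g$ is the ramification divisor $\Delta_0^{ram}$. For $p=2$ the stack $\cR_g^{et}$ is finite over the locus of ordinary stable curves, which meets every $\Delta_i$. Hence the divisors outside $\cR_g^{et}$ are exactly the components of $\delta^{ins}$.

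\subsection{Semicanonical pencils and their parity}

We define $\cT_g$ as the union of the divisorial components of the locus of curves having a theta-characteristic $L$ with $h^0(C,L)\geq2$. By Corollary~\ref{unique} below, at the general point of $\cT_g$ there is only one such $L$, and it is a pencil. We let $\cT_g^e$ (resp.\ $\cT_g^o$) be the union of the components of $\pi^{-1}(\cT_g)$ on which $h^0(\tC,f^*L)$ is even (resp.\ odd). In characteristic $2$ the parity of $h^0(C,L)$ can jump, but the parity upstairs cannot.

\begin{lem}\label{parity}
Let $\varphi:C\to S$ be a family of smooth curves over any scheme, $f:\tC\to C$ an \'etale double cover, and $L$ a line bundle with $L^2\cong K_{C/S}$. Then $h^0(\tC_s,f^*L)\bmod 2$ is locally constant on $S$.
\end{lem}

\begin{proof}
We apply the argument of \cite{mu2} to the norm. The bundle $E=f_*f^*L$ carries the quadratic form $\Nm:E\to K_{C/S}$, which is \'etale locally $(x,y)\mapsto xy$. Locally on $S$, choose a relative effective divisor $D$ of large degree $d$. The sum of the residues of $\Nm$ is a quadratic form with perfect polar form on the bundle $\varphi_*(E(D)/E(-D))$ of rank $4d$. It vanishes on the subbundles $\varphi_*E(D)$ and $\varphi_*(E/E(-D))$. These have rank $2d$, and their fibres meet in $H^0(E_s)$. In every characteristic, the maximal totally singular subspaces form two families, parametrized by an \'etale double cover of $S$, and two subspaces belong to the same family exactly when their intersection has even codimension in them \cite[Expos\'e~XII]{sga}.
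\end{proof}

\begin{lem}\label{gon}
The curves with a nonconstant map to $\bP^1$ of degree at most $(g-1)/2$ have codimension at least $3$ in $\cM_g$.
\end{lem}

\begin{proof}
A map of minimal degree $d$ is separable, and its normal sheaf has length $2g+2d-2$. Modulo automorphisms of $\bP^1$, such maps therefore depend on at most $2g+2d-5\leq n-3$ parameters.
\end{proof}

When $2$ is invertible, $\cS_g^+\to\cM_g$ is the finite \'etale cover of even theta-characteristics. Their cohomology is computed \'etale locally by a skew-symmetric matrix of even size \cite{mu2,ha}. Let $\Theta\subset\cS_g^+$ be the zero scheme of its Pfaffian.

\begin{prop}\label{localodd}
Let $p\neq2$. For $r=1,2,3$, the curves with a theta-characteristic having $h^0\geq r+1$ have codimension at least $r$ in $\cM_g$. The scheme $\Theta$ is a reduced divisor of class $\lambda/4$ on $\cS_g^+$, and it is regular in codimension one.
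\end{prop}

\begin{proof}
We use the tangent computation of Nagaraj \cite{na}. A vector field $\xi\partial$, with $\partial=d/dx$, acts on $s\sqrt{dx}$ by $s\mapsto\xi\partial s+\frac12s\partial\xi$. Thus the obstruction to extending $s\in H^0(L)$ along $\xi\in H^1(T_C)$, paired with $t\in H^0(L)$, is
\[
\sum\Res\big(\xi t\,\partial s+\tfrac12st\,\partial\xi\big)dx=\tfrac12\langle\xi,\,t\,ds-s\,dt\rangle .
\]
So at the general point of a subvariety on which $h^0(L)$ is constant, the conormal space contains all the Wronskians $t\,ds-s\,dt\in H^0(K_C^2)$.

Let $h^0(L)\geq2$. If all the Wronskians vanish, then $p>0$ and the ratios of sections are $p$-th powers. By Lemma~\ref{gon} this happens in codimension at least $3$. Otherwise the Wronskians are the Pl\"ucker coordinates of the tangent lines to the image of $C$ under $|L|$. If they span a space of dimension $1$, the tangent line is constant and $h^0(L)=2$. If they span a space of dimension $2$, the tangent lines form a pencil in a plane and $h^0(L)=3$. This gives the bounds.

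At a point with $h^0(L)=2$ we may use a $2\times2$ matrix, and the differential of its Pfaffian is the Wronskian, up to a unit. Hence $\Theta$ is smooth outside a set of codimension $3$ in $\cS_g^+$. Finally, $2\Theta$ is the divisor of the determinant of cohomology, and $c_1(R\varphi_*L)=-\lambda/2$ by Grothendieck--Riemann--Roch.
\end{proof}

\subsection{Theta-characteristics in characteristic two}\label{two}

In this subsection $p=2$. We begin with standard material from \cite[Section~4]{mu2}, \cite[Section~4]{ra} and \cite{sv}. For a family of smooth curves, let $F:C\to C'$ be the relative Frobenius, and view $\cO_{C'}$ as a subring of $\cO_C$. If $x$ is a local coordinate, then $\cO_C=\cO_{C'}\oplus\cO_{C'}x$, and $x'=x^2$ is a coordinate on $C'$. The pullback of a form $\phi=w\,dx$ under the projection $C'\to C$ is $\phi'=w^2dx'$. The Cartier operator is the $\cO_{C'}$-linear map
\[
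\car:K_C\to K_{C'},\qquad (w_0+w_1x)\,dx\longmapsto w_1\,dx'.
\]
It preserves residues. Its kernel $B=d\cO_C$ is a theta-characteristic on $C'$, through the pairing $(du,dv)\mapsto\car(u\,dv)$. Put $a(C)=h^0(B)$. The curve is ordinary when $a(C)=0$. The divisor $H$ is cut out by the determinant of $\car$ on regular forms, so it has class $\lambda$.

A regular form $\omega$ is \emph{logarithmic} if $\car(\omega)=\omega'$. Over $k$ such forms make up an $\bF_2$-vector space $\Lambda$, whose dimension is the $2$-rank, and $\Lambda\otimes k\to H^0(K_C)$ is injective. Serre duality identifies $\Lambda^\vee$ with $H^1_{\text{\'et}}(C,\bZ/2)\subset H^1(\cO_C)$. Let $\cI$ be the stack of pairs $(C,\omega)$ with $\omega$ logarithmic and nonzero. It is quasi-finite over $\cM_g$, and \'etale over the ordinary locus.

If $\omega=w\,dx$ is logarithmic and $w=w_0+w_1x$, then $w_1=w^2$, that is,
\begin{equation}\label{w0}
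w_0=w(1+wx).
\end{equation}
Thus over $\cI$ we have $\dv\omega=F^*Z$ and $\dv\omega'=2Z$, where $Z\subset C'$ is a relative divisor with local equation $w_0$ near the zeros of $\omega$. So $M=\cO_{C'}(Z)$ is a theta-characteristic. Over $k$, the theta-characteristics other than $B$ correspond in this way bijectively to the nonzero $\omega\in\Lambda$. Since $C$ and $C'$ are isomorphic as schemes, this also describes the theta-characteristics of $C$.

We need two first-order computations. Consider a deformation of $C$ over $k[\epsilon]$ with class $\xi\in H^1(T_C)$, and a lift $\phi_\epsilon$ of a regular form $\phi$. Both $C'$ and $\phi'$ stay constant. Write $\car(\phi_\epsilon)=\car(\phi)+\epsilon\dot\car$. The class of $\dot\car$ in $\coker\car=H^1(B)=H^0(B)^\vee$ is
\begin{equation}\label{dc}
\kappa\longmapsto\langle\xi,\kappa\phi\rangle .
\end{equation}
Indeed, locally $\phi_\epsilon=\phi+\epsilon\dot\phi_i$ with $\dot\phi_i-\dot\phi_j=d(\xi_{ij}\phi)$ and $\dot\car=\car(\dot\phi_i)$. The cocycle $d(\xi_{ij}\phi)$ pairs with $\kappa$ to give $\car(\xi_{ij}\phi\kappa)$.

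Next, let $u=(u_P)$ be a finite collection of Laurent series at points $P\in C$, with every $du_P$ regular. Reglue the formal discs at these points by the vector fields $u_P/\omega$. The form $\omega$ on the complement extends over the discs as $\omega+\epsilon\,du_P$, and it remains logarithmic. So $u$ defines a tangent vector to $\cI$. Along it, the equation of $Z$ becomes $w_0+\epsilon\,\partial u_P$. The variation $\dot M\in H^1(\cO_{C'})$ of $M$ is therefore given by
\begin{equation}\label{dM}
\langle\dot M,\phi\rangle=\sum_{P\in Z}\Res_P\frac{\partial u_P}{w_0}\,\phi,\qquad\phi\in H^0(K_{C'}).
\end{equation}
As $\partial u_P\in\widehat\cO_{C',P}$ is arbitrary, this vanishes for all $u$ exactly when $\phi\in H^0(K_{C'}-Z)$.

\begin{prop}\label{localtwo}
The stack $\cI$ is smooth of dimension $n$. The loci $\{a\geq2\}\subset\cM_g$ and $\{h^0(M)\geq3\}\subset\cI$ have codimension at least $3$. The locus $\{h^0(M)\geq2\}$ is a divisor $\Theta\subset\cI$, which is smooth wherever $h^0(M)=2$.
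\end{prop}

\begin{proof}
Multiplication by $\omega$ is injective on $H^0(B)$. By \eqref{dc}, the equation $\car(\omega)-\omega'=0$ of $\cI$ in the Hodge bundle thus has surjective derivative. At the general point of a subvariety on which $a$ is constant, \eqref{dc} shows that all products $\kappa_1\kappa_2$ with $\kappa_i\in H^0(B)$ are conormal vectors. They span at least three dimensions if $a\geq2$.

Now take the general point of a subvariety of $\cI$ on which $V=H^0(M)$ has dimension $r+1$. Along its tangent vectors, $\dot M$ annihilates the image $V^2\subset H^0(K_{C'})$ of the multiplication map. We have $h^0(K_{C'}-Z)=r+1$. By \eqref{dM}, the codimension is then at least $\dim V^2-(r+1)\geq r$. For $r=2$, either $\dim V^2=6$, or $|M|$ maps $C'$ to a conic and Lemma~\ref{gon} applies. In both cases the codimension is at least $3$.

Represent the cohomology of $M$ locally by a map $A:E_0\to E_1$ of bundles of equal rank. The section defining $Z$ gives a subbundle $\cO\subset E_0$ killed by $A$. By Serre duality it also gives a surjection $E_1\to\cO$ killing the image of $A$. The induced square matrix
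\[
\bar A:E_0/\cO\longrightarrow\ker(E_1\to\cO)
\]
has corank $h^0(M)-1$, so $\det\bar A$ cuts out $\Theta$. Where $h^0(M)=2$ we may take $\bar A$ of size one. Its differential is nonzero, since $\dim V^2=3$ and so some $\dot M$ does not annihilate $V^2$. In particular $\det\bar A$ is a reduced equation.
\end{proof}

Let $\cJ$ be the normalization of $\cM_g$ in the $\GL_g(\bF_2)$-cover of the ordinary locus that parametrizes bases $\omega_1,\dots,\omega_g$ of $\Lambda$. It is irreducible, by \cite{ek} or \cite[Section~4]{ap}. The logarithmic forms make up a finite flat group scheme over $\cM_g$, since in a frame they are defined by equations $v_i^2=\sum_jc_{ij}v_j$. Hence each nonzero $\omega\in\Lambda\cong\bF_2^g$ extends to a section of the Hodge bundle on $\cJ$. Let $\zeta_\omega$ be the divisorial part of its zero scheme. Let $\Theta_\omega$ be the closure of the pullback of $\Theta$ under the map $\{\omega\neq0\}\to\cI$.

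\begin{lem}\label{classtwo}
On $\cJ$ we have $[\Theta_\omega]=\lambda+2[\zeta_\omega]$. Moreover, $a\geq2$ at every point of $\Theta_\omega$ where $\omega$ vanishes.
\end{lem}

\begin{proof}
Over a discrete valuation ring with uniformizer $t$, suppose that $\omega=t^e\phi$ with $e>0$ and with nonzero reduction $\bar\phi$. Then $\car(\phi)=t^e\phi'$, so $\bar\phi$ is a section of $B$, and its divisor as such is the limit of $Z$. Hence $M$ specializes to $B$, and the second assertion follows by semicontinuity.

Remove a subset of codimension two, so that $\cJ$ is smooth and $\omega$ spans a subbundle $\cO(\zeta_\omega)$. On the family $\varphi:C'\to\cJ$ we have $\dv\omega'=2Z+2\varphi^*\zeta_\omega$. So $M=\cO(Z+\varphi^*\zeta_\omega)$ is a square root of the relative canonical bundle. The Hodge class of $C'$ is $2\lambda$, whence $c_1(R\varphi_*M)=-\lambda$. The construction above now yields
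\[
\bar A:E_0/\cO(\zeta_\omega)\longrightarrow\ker\big(E_1\to\cO(-\zeta_\omega)\big),
\]
whose determinant has class $\lambda+2[\zeta_\omega]$. It vanishes along no component of $\zeta_\omega$, because $h^0(M)=a=1$ at the general point of such a component. Its divisor is therefore $\Theta_\omega$.
\end{proof}

Let $C$ be ordinary, let $L$ correspond to $\omega$, and let $f$ be the cover defined by $\eta\in\Lambda^\vee$. Then
\begin{equation}\label{pairing}
h^0(\tC,f^*L)\equiv\langle\eta,\omega\rangle\pmod 2.
\end{equation}
Indeed, by Lemma~\ref{parity} we may assume $h^0(L)=1$, with generator $s$ and $s^2=\omega$. The bundle $f_*f^*L$ is the extension of $L$ by $L$ with class $\eta\in H^1(\cO_C)$. Its coboundary $H^0(L)\to H^1(L)$ is nonzero exactly when $\langle\eta,s^2\rangle\neq0$.

\begin{ex}\label{hyp}
A hyperelliptic curve in characteristic $2$ has an equation $y^2+y=r(x)$, where $r$ has $t\leq g+1$ poles, all of odd order. Its $2$-rank is $t-1$, and such curves depend on $g-2+t$ moduli \cite{pz}. The ordinary ones are given by $r=\sum_{j=1}^{g+1}c_j/(x-a_j)$. Their logarithmic forms are $\omega_I=\sum_{j\in I}dx/(x-a_j)$, for $I\subset\{1,\dots,g+1\}$ of even cardinality. If $R_j$ is the point over $a_j$, the theta-characteristic of $\omega_I\neq0$ is
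\[
\big(\tfrac{|I|}2-1\big)g^1_2+\sum_{j\notin I}R_j,\qquad\text{with }h^0=\tfrac{|I|}2 .
\]

Take $g=3$. Then $\cT_3$ is the closure of this irreducible family, and the only pencil is the $g^1_2$, given by $I=\{1,2,3,4\}$. The nonzero $\eta$ are the proper nonempty subsets of $I$, up to complement. By \eqref{pairing}, singletons give $\cT^o_3$ and pairs give $\cT_3^e$. Monodromy realizes all permutations of the $a_j$, so both divisors are irreducible. For $p\neq2$ the same conclusion follows from \cite[Example~2.1]{mr}, which uses only that monodromy realizes all permutations of the eight Weierstrass points.
\end{ex}

\section{Proof of Theorem \ref{thmA}}\label{proofA}

We use Theorem~\ref{thmB} and Corollary~\ref{unique}, whose proofs do not depend on this section. We also use the following three formulas, valid in characteristic zero.
\begin{itemize}
\item By \cite[Proposition~3.1]{te}, $[\cT_g]$ is $2^{g-3}$ times the first expression in Theorem~\ref{thmA}(2).
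\item By \cite[Theorem~A]{mr}, $[\cT_g^e]$ and $[\cT_g^o]$ are obtained from the other two expressions by deleting $\delta^{ins}$, multiplying by $2^{g-3}$, and subtracting $2^{g-5}(2^{g-1}+1)\delta_0^{ram}$ and $2^{g-5}(2^{g-1}-1)\delta_0^{ram}$ respectively.
\item By \cite[Theorem~0.2]{fa}, on Cornalba's compactification $\ocS_g^+$,
\begin{equation}\label{farkas}
[\overline\Theta]=\tfrac14\lambda-\tfrac1{16}\alpha_0-\tfrac12\sum_{i\geq1}\beta_i .
\end{equation}
Here $\alpha_0$ is the part of the pullback of $\delta_0$ where the spin structure is a line bundle on the stable curve, and $\beta_i$ is the part of the pullback of $\delta_i$ where it is odd on both components.
\end{itemize}

For $p>0$, fix a discrete valuation ring $\fo$ of characteristic zero with residue field $k$, large enough that these formulas hold over its fraction field. On a smooth stack over $\fo$, a relation among divisor classes on the generic fibre specializes to the closed fibre, with each divisor replaced by the closed fibre of its closure. We must identify those closed fibres. The steps are:
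\begin{enumerate}[(1)]
\item to show that they contain no boundary divisor, which suffices when $p\neq2$;
\item for $p=2$, to compute the classes over $\cM_g$;
\item for $p=2$, to deduce the multiplicity and the boundary coefficients.
\end{enumerate}

Step (1) rests on the following lemma.

\begin{lem}\label{boundary}
The closure over $\fo$ of the divisor $\cT_g$ of characteristic zero contains no divisor $\Delta_i$ of the closed fibre of $\ocM_g$.
\end{lem}

\begin{proof}
By Propositions~\ref{localodd} and \ref{localtwo}, every theta-characteristic on a general curve over $k$ has $h^0\leq1$; in genus $1$ and $2$ this is clear. Suppose that a general curve in $\Delta_i$ is the limit of a curve with a theta-characteristic having $h^0\geq2$. Extend the theta-characteristic to a line bundle $\cL$ on the regular semistable model, where the node is replaced by a possibly empty chain of rational curves. Then $\cL^2\cong K(V)$, with $K$ the relative dualizing sheaf and $V$ a vertical divisor. We show that a suitable twist of $\cL$ has $h^0\leq1$ on the closed fibre, which contradicts semicontinuity.

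Let $i\geq1$, with components $(C_1,P_1)$ and $(C_2,P_2)$ of genera $i$ and $g-i$. Twist $\cL$ to have degree $i$ on $C_1$ and degree $0$ on each rational curve. Its restrictions are then $L_1(P_1)$ and $L_2$, for theta-characteristics $L_j$ on $C_j$. The points are general, so $h^0(L_j(-P_j))=0$. Hence sections are determined by their restriction to $C_1$, and $h^0(L_1(P_1))=1$.

Let $i=0$, with normalization $(C,P,Q)$. Twist $\cL$ to have degree $0$ on every curve of the chain, except possibly degree $1$ on one of them. Sections are then determined by their restriction to $C$. Normalize $V$ to have coefficient $0$ on $C$. If there is no curve of degree $1$, then $V=0$ and $\cL^2|_C=K_C(P+Q)$. Otherwise the coefficients of $V$ along the chain form a convex, nonlinear sequence. The first and last of them are negative with sum $-2$, so $\cL^2|_C=K_C$ and we are done. It remains to see that square roots of $K_C(P+Q)$ have $h^0\leq1$. As $Q$ tends to $P$, they specialize to bundles $L(P)$ with $L$ a theta-characteristic, and $h^0(L(P))=1$.
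\end{proof}

Let $p>2$. The stack $\ocS_g^+$ is smooth and proper over $\bZ[1/2]$ \cite{co,ja}. By Proposition~\ref{localodd}, the Pfaffian remains a reduced equation on the closed fibre. Together with Lemma~\ref{boundary}, this shows that \eqref{farkas} holds over $k$.

Now let $p\neq2$. Choose a normal finite cover of $\overline X$ on which every even theta-characteristic defines a morphism to $\ocS_g^+$. By Corollary~\ref{unique}, the pullback of the closure of $\cT_O$ is the sum of the pullbacks of $\overline\Theta$ under the members of $O$. Summing \eqref{farkas} gives the formula of Theorem~\ref{thmA}(1). For $X=\cR_g$, the numbers $|O|$, $e_\Delta$ and $n_\Delta$ do not depend on $p$. Indeed, they are determined by the quadratic forms on a symplectic $\bF_2$-vector space, together with an orthogonal splitting (for $i\geq1$) or with the transvection given by local monodromy (for $i=0$). So they agree with those in characteristic zero, and part (1) follows.

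\medskip

From now on $p=2$. Step (2) requires a description of the pullback $H_\cJ$ of $H$ to $\cJ$.

\begin{lem}\label{hasse}
We have $H_\cJ=\sum_{\omega\neq0}\zeta_\omega$. Under the map $\cJ\to\ocR_g$ defined by a nonzero $\eta\in\Lambda^\vee$, the class $\delta^{ins}$ pulls back to $\sum_{\langle\eta,\omega\rangle=1}[\zeta_\omega]$.
\end{lem}

\begin{proof}
Each $\zeta_\omega$ is supported on $H_\cJ$. Localize at the generic point of a component of $H_\cJ$, with uniformizer $t$. The $2$-rank there is $g-1$, because the locus of $2$-rank at most $g-2$ has codimension two \cite[Theorem~2.3]{fvdg}. The group scheme of logarithmic forms is finite and flat, so $\Lambda$ surjects onto the logarithmic forms of the closed fibre. Thus exactly one nonzero $\omega$ reduces to zero. Choose a basis with $\omega_1=\omega$, and write $\omega_1=t^e\phi$ with $\bar\phi\neq0$.

We have $\car(\bar\phi)=0$, while $\car$ is injective on the span of $\bar\omega_2,\dots,\bar\omega_g$. So $\phi,\omega_2,\dots,\omega_g$ is a frame of the Hodge bundle. In this frame $\car$ has matrix $\mathrm{diag}(t^e,1,\dots,1)$, which gives the first assertion. The point maps into $\cR_g$ exactly when $\eta$ is a regular section of the dual of the Hodge bundle. Since $\langle\eta,\phi\rangle=t^{-e}\langle\eta,\omega\rangle$, this means that $\langle\eta,\omega\rangle=0$.
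\end{proof}

By Corollary~\ref{unique}, the general point of $\cT_g$ is ordinary and has a single pencil. So $\cT_g$ pulls back to $\sum_{\omega\neq0}\Theta_\omega$ on $\cJ$. By \eqref{pairing}, $\cT_g^o$ pulls back to the sum of the $2^{g-1}$ terms with $\langle\eta,\omega\rangle=1$. Lemmas~\ref{classtwo} and \ref{hasse} now give, on $\cM_g$ and on its preimage in $\ocR_g$,
\begin{equation}\label{interior}
[\cT_g]=(2^g+1)\lambda,\qquad[\cT_g^o]=2^{g-1}\lambda+2\delta^{ins},\qquad[\cT_g^e]=(2^{g-1}+1)\lambda-2\delta^{ins}.
\end{equation}

\medskip

We turn to step (3). By semicontinuity, Lemma~\ref{boundary} and Theorem~\ref{thmB}, the divisor $\cT_g$ of characteristic zero specializes on $\ocM_g$ to a multiple $m\cT_g$. The class $\lambda$ is nonzero on $\cM_g$, which contains complete curves. Comparing Teixidor's formula with \eqref{interior}, we get $m=2^{g-3}$ and the formula for $[\cT_g]$.

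Pull this specialization back to $\cR_g^{et}$, which is \'etale over $\ocM_g$ over $\fo$. By Lemma~\ref{parity} and the uniqueness of the pencil, $\cT_g^e$ specializes to $2^{g-3}\cT_g^e$ and $\cT_g^o$ specializes to $2^{g-3}\cT_g^o$. The result of \cite{mr} then shows that the last two formulas of Theorem~\ref{thmA}(2) hold on $\cR_g^{et}$. By \eqref{interior} they also hold over $\cM_g$. So in each formula, the difference of the two sides is a combination of prime divisors lying over $\Delta_0,\dots,\Delta_{\lfloor g/2\rfloor}$, and this combination is trivial over the locus of ordinary stable curves.

We check that its coefficients vanish, using the usual test curves \cite{hm}. For $1\leq i\leq g/2$, attach a fixed ordinary curve of genus $i$ at a moving point of an ordinary curve of genus $g-i$. This family has degree $2-2(g-i)\neq0$ on $\delta_i$, and it meets no other boundary divisor. It lies in the ordinary locus, over which $\pi$ is finite \'etale, and in the smooth locus of $\Delta_i$. So each prime divisor over $\Delta_i$ contains a cover of this family that meets no other boundary component, and its coefficient is zero. For $i=0$, glue a fixed point to a moving point on an ordinary curve of genus $g-1$. This family lies in the smooth locus of $\Delta_0$, has degree $2-2g$ on $\delta_0$, and otherwise meets only $\Delta_1$, so the same argument applies. This finishes the proof of Theorem~\ref{thmA}.\qed

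\begin{rem}
In genus $4$ the multiplicity can be seen directly. Away from hyperelliptic curves, $\cT_4$ is cut out by the discriminant of the quadric containing the canonical curve. Modulo $2$ the polar form is alternating, so the discriminant becomes the square of a Pfaffian. Accordingly $34\lambda$ is replaced by $17\lambda$.
\end{rem}

\section{Proof of Theorem \ref{thmB}}\label{proofB}

Genus $3$ was treated in Example~\ref{hyp}, so let $g\geq4$. A divisor is irreducible if it is connected in codimension one and regular in codimension one. We first prove the connectedness, on arbitrary finite covers. The regularity is given by Proposition~\ref{localodd} when $p\neq2$. For $p=2$ we need it on the ramified cover $\cJ$, and we prove it afterwards.

\begin{prop}\label{conn}
Let $g\geq4$, and let $X$ be a normal irreducible variety with a finite surjective morphism to $\cM_g$. Let $D$ be the divisor of zeros of a nonzero rational section $s$ of $\lambda^{\otimes m}$ on $X$, with $m>0$. If the support of $D$ is the union of two nonempty divisors $D_1$ and $D_2$, then $\dim(D_1\cap D_2)\geq n-2$.
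\end{prop}

The divisor of zeros is easily shown to be connected on a compactification. We will remove its boundary components one at a time, in an order for which the Hodge index theorem preserves connectedness. Two lemmas prepare for this.

\begin{lem}\label{hodge}
Let $V$ be a smooth irreducible projective variety of dimension $d\geq2$, with nef divisors $G_1,\dots,G_{d-2}$. Put $(A,A')=A\cdot A'\cdot G_1\cdots G_{d-2}$. Let $Q_1,Q_2,P$ be effective $\bQ$-divisors, pairwise without common components, and let $A=Q_1+Q_2-P$. If $(A,Q_1)>0$ and $(A,Q_2)>0$, then $(Q_1,Q_2)>0$.
\end{lem}

\begin{proof}
Otherwise $(Q_1,Q_2)=0$ and $(Q_i,Q_i)=(A,Q_i)+(P,Q_i)>0$. But the form has at most one positive eigenvalue. This is the Hodge index theorem when the $G_j$ are ample, and it follows by continuity when they are nef.
\end{proof}

A \emph{stratum} of a simple normal crossings divisor is an irreducible component of an intersection of its components. We write $\delta=\sum\delta_i$ for the boundary of $\ocM_g$, and we omit pullbacks from the notation.

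\begin{lem}\label{model}
There are a smooth irreducible projective variety $Y$, a generically finite surjection $\mu:Y\to\ocM_g$ which factors through $X$ over $\cM_g$, a simple normal crossings divisor $\Sigma\subset Y$ containing the supports of $\dv(s)$ and $\delta$, and an effective divisor $R$ on $Y$, such that:
\begin{enumerate}[\rm(a)]
\item $R\cdot\Gamma<0$ for every curve $\Gamma$ contracted by $\mu$;
\item a component of $R$ which is not a component of $\Sigma$ contains no stratum of $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\ocM_g$ has a finite cover by a projective variety, de Jong's theorem \cite[Theorem~4.1]{dj} provides $Y$ and $\Sigma$. The pullback of an ample class on $\ocM_g$ is big. So a multiple of it is the sum of an ample divisor and an effective divisor $R$, and (a) holds. Property (a) survives the blow-up of a stratum, if we replace $R$ by a large multiple of its pullback plus the exceptional divisor.

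A standard toroidal argument now gives (b). At the generic point $y$ of a stratum, the equations $x_1,\dots,x_r$ of the components of $\Sigma$ through $y$ form a regular system of parameters. So the equation of $R$ is a finite sum $\sum u_\alpha x^\alpha$ of distinct monomials with unit coefficients. Blow up strata until, for each of the finitely many pairs of monomials arising in this way, one of the two locally divides the other \cite{go}. Let $y'$ be the generic point of a new stratum over $y$, and let $x^\beta$ divide all the $x^\alpha$ at $y'$. The residue field of $y'$ is the function field of a torus over $k(y)$, and those $x^{\alpha-\beta}$ which are units at $y'$ reduce to distinct characters. Hence $\sum u_\alpha x^{\alpha-\beta}$ is a unit at $y'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{conn}]
Let $\cM_h^*$ be the image of $\ocM_h$ in the Satake compactification of $\mathcal A_h$ \cite{fc}. A stable curve is sent to the Jacobian of its normalization, and $\lambda$ is the pullback of an ample class. For $h\geq3$ the image of $\Delta_1$ has codimension $2$ in $\cM_h^*$, and the images of the other $\Delta_i$ have codimension $3$. None of these images contains the Jacobian of a smooth curve of genus $h$.

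Take $Y$ as in Lemma~\ref{model}, with its map $\tau:Y\to\cM_g^*$. Call a component of $\Sigma$ a \emph{boundary component} if it lies over $\ocM_g\setminus\cM_g$, and an \emph{interior component} otherwise. Suppose that $\dim(D_1\cap D_2)\leq n-3$. Let $N\subset\cM_g^*$ be the closure of the image of $D_1\cap D_2$. It meets the boundary of $\cM_g^*$ in dimension at most $n-4$.

\smallskip
\emph{A complete family of curves with an elliptic tail.}
The variety $\cM_{g-1}^*$ has dimension $n-3$. Let $T$ be the intersection of $n-4$ general very ample divisors on it. As $g-1\geq3$, this complete curve parametrizes smooth curves. Fix a general elliptic curve $C_1$. Let $\Phi\subset Y$ be the closed set lying over the curves $C_1\cup_PC$, with $[C]\in T$ and $P\in C$. By the Torelli theorem, $\Phi$ is a union of fibres of $\tau$. It has three further properties.
\begin{enumerate}[(i)]
\item The set $\tau(\Phi)$ misses $N$, because we have imposed $n-3$ general conditions on $\bP^1\times\cM^*_{g-1}$.
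\item We have $\delta\cdot\Gamma<0$ for every curve $\Gamma\subset\Phi$ not contracted by $\mu$. Indeed, $-\delta$ restricts to the cotangent class $\psi$ at $P$, which has positive degree on complete curves in $\cM_{g-1,1}$ in every characteristic \cite[Theorem~0.4]{ke}.
\item Let $E$ be a boundary component meeting $\Phi$. It is normal, and its general point is a one-nodal curve in $\Delta_1$. So it lifts through the finite clutching map, and maps to $\bP^1\times\cM_{g-1}^*$. Thus $E\cap\Phi$ is cut out on $E$ by general members $G_1,\dots,G_{n-3}$ of base-point-free systems. For any other component $E'$ of $\Sigma$, the set $E\cap E'\cap\Phi$ is therefore empty or of pure dimension one, and it is the support of the effective cycle $E'|_E\cdot G_1\cdots G_{n-3}$.
\end{enumerate}

\smallskip
\emph{The graph.}
Let $Q$ be the divisor of zeros of $s$ on $Y$. Take its components as the vertices of a graph. Join $E$ and $E'$ if $E\cap E'$ meets $\Phi$, or if $\dim\tau(E\cap E')=n-2$. If $E$ is a boundary component, the second condition implies the first, since $\tau(E\cap E')$ then contains the image of $\Delta_1$.

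For $i=1,2$, choose a vertex $E_i$ dominating a component of $D_i$. Then $E_i\cdot\lambda^{n-1}>0$. These two vertices are joined by a path. Otherwise write $Q=Q_1+Q_2$, where $Q_1$ is the part in the connected component of $E_1$. Lemma~\ref{hodge} on $Y$, with all $G_j=\lambda$ and $A=\dv(s)$, gives $Q_1\cdot Q_2\cdot\lambda^{n-2}>0$, and hence an edge between the two parts.

\smallskip
\emph{Removing the boundary vertices.}
Put $S=\delta+\epsilon R+\sum\epsilon_EE$. The sum is over the boundary components, and $0<\epsilon_E\ll\epsilon\ll1$ are general rational numbers. By (ii) and Lemma~\ref{model}(a), $S$ has negative degree on each of the finitely many curves in (iii). Define the \emph{slope} of a vertex $E$ to be
\[
c(E)=\ord_E(s)/\ord_E(S)\in(0,\infty].
\]
By the choice of the constants, the slopes of the boundary vertices are finite and distinct, and they are smaller than those of the interior vertices. Remove the boundary vertices in order of increasing slope. We claim that when $E$ is removed, its remaining neighbours all lie in one connected component of the remaining graph.

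Let $c=c(E)$, and write $\dv(s)-cS=Q_c-P_c$ as the difference of its positive and negative parts. The components of $Q_c$ are exactly the remaining vertices, and $E$ occurs in neither $Q_c$ nor $P_c$. If the claim fails, then $Q_c=Q_1+Q_2$, where both parts contain a neighbour of $E$ and no edge joins them. The restrictions of $Q_1,Q_2,P_c$ to $E$ have pairwise no common component, by the normal crossings condition and Lemma~\ref{model}(b). The class of $Q_c-P_c$ is $m\lambda-cS$, which is positive on every curve in (iii). Both sets $E\cap Q_i\cap\Phi$ are nonempty. So Lemma~\ref{hodge} applies on $E$, with the $G_j$ of (iii). It shows that $Q_1\cap Q_2\cap E\cap\Phi\neq\emptyset$. This is an edge between the two parts, and the claim is proved.

\smallskip
\emph{Conclusion.}
We now have a path from $E_1$ to $E_2$ through interior vertices only. Over $\cM_g$, each interior vertex maps into $D_1$ or into $D_2$, because $1/s$ is regular on $X\setminus D$. So there are adjacent interior vertices $E$ and $E'$ mapping into $D_1$ and $D_2$ respectively. By the normal crossings condition, no component of $E\cap E'$ lies in a boundary component. Hence $\tau(E\cap E')\subset N$. Since $\dim N\leq n-3$ and $N$ misses $\tau(\Phi)$, these vertices are not adjacent, a contradiction.
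\end{proof}

\begin{prop}\label{normal}
Let $p=2$ and $g\geq4$. The divisor $\Theta_{\omega_1}\subset\cJ$ is regular in codimension one, and its generic points are ordinary.
\end{prop}

\begin{proof}
Write $\omega=\omega_1$. Take an irreducible closed substack of $\Theta_\omega$ of codimension at most $2$ in $\cJ$. By Proposition~\ref{localtwo} and Lemma~\ref{classtwo}, at its general point we have $\omega\neq0$, $a\leq1$ and $h^0(M)=2$. Let $W\subset\Theta\subset\cI$ be its image, with general point $(C,\omega)$. If $C$ is ordinary, the map from $\cJ$ to $\cI$ is \'etale there, and $\Theta$ is smooth. So assume that $H^0(B)=k\kappa$ with $\kappa\neq0$. Then $C$ is not hyperelliptic, since by Example~\ref{hyp} the non-ordinary hyperelliptic curves have dimension at most $2g-2\leq n-3$.

Let $1,h$ be a basis of $H^0(\cO_{C'}(Z))\subset k(C')$. A tangent vector $u$ as in \eqref{dM} is tangent to $\Theta$ exactly when $\langle\dot M,h^2\omega'\rangle=0$. By \eqref{dc} there is a linear map
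\[
\rho:T_{(C,\omega)}\cI\longrightarrow\big(H^0(K_C)/k\omega\big)^\vee
\]
sending a vector with Kodaira--Spencer class $\xi$ to $\phi\mapsto\langle\xi,\kappa\phi\rangle$. We will show that $\rho$ is surjective on the tangent space of $\Theta$.

\smallskip
\emph{Deformations fixing $Z$.}
Suppose that all the $u_P$ are Laurent series on $C'$. Then $\dot M=0$, and
\[
\rho(u)(\phi)=\sum\Res\big(u_P\,\kappa\phi/\omega\big)=\sum\Res\big(u_P\,\car(\kappa\phi/\omega)\big).
\]
This vanishes for all such $u$ exactly when $\car(\kappa\phi/\omega)=0$. That means $\phi/\omega\in k(C')$, or $\phi\in\langle\omega,h\omega\rangle$. So these vectors are tangent to $\Theta$, and $\rho$ maps them onto the hyperplane annihilating $h\omega$. Note that $\kappa\notin\langle\omega,h\omega\rangle$, because $\car(v\omega)=v\omega'$ for $v\in k(C')$.

\smallskip
\emph{The pencil $|Z|$ has no base points.}
Let $D$ be its base divisor, of degree $d$. Near the general point of $W$ it moves in a flat family, and $a=1$ there. So a vector tangent to $W$ satisfies two conditions. First, $\langle\xi,\kappa^2\rangle=0$. Second, both sections of $M(-D)$ extend, for some deformation of $D$. The resulting variation of $M(-D)$ annihilates
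\[
U=H^0(M(-D))\cdot H^0(M(D))\subset H^0(K_{C'}),
\]
and that of $\cO(D)$ annihilates $H^0(K_{C'}-D)$. Hence $\dot M$ annihilates $U\cap H^0(K_{C'}-D)$.

We have $h^0(M(D))=d+2$. The base-point-free pencil trick gives $\dim U=2(d+2)-h^0(2D)$, so this intersection has dimension at least $d+4-h^0(2D)$. By \eqref{dM}, we obtain at least $d+2-h^0(2D)$ independent linear conditions on $u$. They all hold for the deformations fixing $Z$, whereas the condition $\langle\xi,\kappa^2\rangle=0$ does not. Therefore
\[
2\geq\operatorname{codim}W\geq d+3-h^0(2D),
\]
that is, $h^0(2D)\geq d+1$. The divisor $2D$ is special, of degree less than $2g-2$, on a non-hyperelliptic curve. Clifford's theorem forces $D=0$.

\smallskip
\emph{The missing direction.}
Now take $u_P=v_Px$ at the points $P\in Z$, with $x$ a local parameter and $v_P\in\widehat\cO_{C',P}$. Write $\kappa=\kappa_0dx$ with $\kappa_0\in\cO_{C'}$. Consider the linear forms
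\begin{align*}
\ell_1(u)&=\rho(u)(h\omega)=\sum\Res\big(v_Ph\kappa_0\,dx'\big),\\
\ell_2(u)&=\langle\dot M,h^2\omega'\rangle=\sum\Res\big(v_Ph^2w^2w_0^{-1}dx'\big).
\end{align*}
Suppose that $c_1\ell_1+c_2\ell_2=0$. Then $h(c_1\kappa_0+c_2hw^2/w_0)$ is regular along $Z$. The polar divisor of $h$ is exactly $Z$, and $w/w_0\equiv1\bmod w$ by \eqref{w0}. So $c_1\kappa_0+c_2hw\equiv0\bmod w$. The regular form $c_1\kappa+c_2h\omega$ thus vanishes on $\dv\omega$, and is a multiple of $\omega$. This forces $c_1=c_2=0$. Hence some $u$ has $\ell_2(u)=0$ and $\ell_1(u)\neq0$, and $\rho$ is surjective on the tangent space of $\Theta$.

\smallskip
\emph{Passing to $\cJ$.}
Let $\cI^{fr}\to\cI$ be the smooth surjection parametrizing bases $\phi_1=\omega,\phi_2,\dots,\phi_g$ of $H^0(K_C)$, and let $\Theta^{fr}$ be the preimage of $\Theta$. The matrix of $\car$ in the bases $(\phi_j)$ and $(\phi_j')$ defines a map $\cI^{fr}\to\bM$. Here $\bM$ is the affine space of $g\times g$ matrices with first column $e_1$. By changing the lifts of $\phi_2,\dots,\phi_g$, we can vary the other columns arbitrarily within the image of $\car$. Modulo these variations, the differential is $\rho$, by \eqref{dc}. So both $\cI^{fr}$ and $\Theta^{fr}$ are smooth over $\bM$ at the points above $(C,\omega)$. In particular ordinary curves are dense in $\Theta$ near $(C,\omega)$.

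Over the invertible matrices $A\in\bM$, consider the finite \'etale cover parametrizing $\bF_2$-bases of $\{v:Av=(v_i^2)_i\}$ with first vector $e_1$. Let $\widetilde\bM$ be the normalization of $\bM$ in it. The stack $\{\omega\neq0\}\subset\cJ$ is the normalization of $\cI$ in the corresponding cover. Normalization commutes with smooth base change. So, near our points, the pullback of $\cJ$ to $\cI^{fr}$ is $\cI^{fr}\times_\bM\widetilde\bM$, and the pullback of $\Theta_\omega$ is $\Theta^{fr}\times_\bM\widetilde\bM$. The latter is smooth over $\widetilde\bM$, hence normal. Thus $\Theta_\omega$ is normal at all its points of codimension at most one, as required.
\end{proof}

\begin{prop}\label{irred}
Let $g\geq4$. If $p\neq2$, the preimage of $\Theta$ in every connected finite \'etale cover of $\cS_g^+$ is irreducible. If $p=2$, the preimage of $\Theta_{\omega_1}$ in $X\times_{\cM_g}\cJ$ is irreducible, for every connected finite \'etale cover $X\to\cM_g$.
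\end{prop}

\begin{proof}
Hyperelliptic curves show that these preimages are nonempty. We are free to enlarge the cover. So we may assume that it is a variety, by adding a level structure, and that it is Galois. For $p\neq2$, a multiple of $\Theta$ is the divisor of a section of a positive power of $\lambda$. The result then follows from Propositions~\ref{localodd} and \ref{conn}.

Let $p=2$. We first check that the normal variety $X\times_{\cM_g}\cJ$ is irreducible. The monodromy of $\Lambda$ over the ordinary locus of $X$ is a normal subgroup of the simple group $\GL_g(\bF_2)$. Suppose that it is trivial. By Zariski's main theorem, the smooth scheme $X\times_{\cM_g}\cI$ is then open in a disjoint union of copies of $X$, so $\cI\to\cM_g$ is \'etale. This is false: at a curve of $2$-rank $g-1$, the form $\omega+\epsilon\kappa$ with $0\neq\kappa\in H^0(B)$ is a nonzero vertical tangent vector. So the monodromy is the whole group.

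By Lemma~\ref{classtwo}, a multiple of $\Theta_{\omega_1}-2\zeta_{\omega_1}$ is the divisor of a rational section of a positive power of $\lambda$, and its two terms have no common component. We conclude by Propositions~\ref{conn} and \ref{normal}.
\end{proof}

\begin{cor}\label{unique}
For $g\geq3$, the general curve of $\cT_g$ has exactly one theta-characteristic with $h^0\geq2$, and this one is a pencil. If $p=2$, the curve is ordinary.
\end{cor}

\begin{proof}
For $g=3$ see Example~\ref{hyp}. Let $g\geq4$. By Propositions~\ref{localodd} and \ref{localtwo}, $\cT_g$ is the closure of the image of $\Theta$, and $h^0=2$ generically on $\Theta$. Ordinarity follows from Proposition~\ref{normal}.

If $p\neq2$, each even theta-characteristic defines an irreducible divisor on the space of curves with a level $2$ structure. The group $\Sp_{2g}(\bF_2)$ permutes the even theta-characteristics doubly transitively. If $p=2$, the divisors $\Theta_\omega\subset\cJ$ are irreducible, and $\GL_g(\bF_2)$ permutes the nonzero $\omega$ doubly transitively. In both cases the divisors are therefore either pairwise distinct or all equal. They are not all equal, since a general hyperelliptic curve lies on some of them and not on others.
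\end{proof}

We can now finish the proof of Theorem~\ref{thmB}. Let $p\neq2$. The connected components of $X\times_{\cM_g}\cS_g^+$ correspond to the orbits $O$. The divisor $\cT_O$ is the image of the preimage of $\Theta$ in the corresponding component. It is irreducible by Proposition~\ref{irred}, and different orbits give different divisors by Corollary~\ref{unique}. For $X=\cM_g$ there is one orbit. For $X=\cR_g$, Witt's theorem shows that the stabilizer of $\eta$ in $\Sp_{2g}(\bF_2)$ has two orbits, distinguished by the parity of $L\otimes\eta$. They give $\cT^e_g$ and $\cT_g^o$.

Let $p=2$. The irreducible divisor of Proposition~\ref{irred} maps onto the preimage of $\cT_g$ in $X$. Let $\omega_1^\vee,\dots,\omega_g^\vee$ be the dual basis of $\Lambda^\vee$. In a suitable basis, any pair $(\omega,\eta)$ of nonzero elements of $\Lambda$ and $\Lambda^\vee$ is either $(\omega_1,\omega_1^\vee)$ or $(\omega_1,\omega_2^\vee)$. Consider the two maps $X\times_{\cM_g}\cJ\dashrightarrow X\times_{\cM_g}\cR_g$ defined over the ordinary locus by $\omega_1^\vee$ and $\omega_2^\vee$. By \eqref{pairing} and Corollary~\ref{unique}, they send our irreducible divisor onto dense subsets of the preimages of $\cT^o_g$ and $\cT_g^e$ respectively. Taking $X=\cM_g$ gives part (1).\qed

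\begin{rem}\label{sharp}
Theorem~\ref{thmB}(2) fails for $g=3$ over $\bC$. It would imply that the fundamental group of the hyperelliptic locus has image of index at most $36$ in every finite quotient of the mapping class group. This image centralizes a hyperelliptic involution, which would then have at most $36$ conjugates in every finite quotient. But the involution has infinitely many conjugates, and the mapping class group is residually finite \cite{gr}.
\end{rem}

\end{document}
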